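\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\vt}{\vartheta}
\newcommand{\step}[1]{\par\vspace{3pt}\noindent\underline{Step #1}:\ }

\begin{document}
\title{Decay of derivatives of Schr\"odinger heat semigroups\\
characterizes Calogero--Moser operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H:=-\Delta+V$ be a nonnegative Schr\"odinger operator in an open cone of $\R^N$, where $N\ge2$ and $V$ is an arbitrary locally bounded function. We determine all $H$ such that the derivatives $\nabla^\alpha e^{-tH}$ decay at the rates of the free heat semigroup, leaving aside only the case where the heat kernel decays faster than every power of $t$. They are the rational Calogero--Moser operators with integer multiplicities in Weyl chambers, one exceptional series in plane sectors, and products of these. In the whole space, one estimate of high enough order forces $V=0$. The proof rests on a rigidity theorem for invariant spaces of polynomials of positive density. That theorem also shows that a hypersurface on which a positive proportion of the spherical harmonics vanish lies in a great sphere.
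\end{abstract}

\section{Introduction}
We ask which Schr\"odinger operators $H:=-\Delta+V$ share with $-\Delta$ the property that each spatial derivative of the heat semigroup gains a factor $t^{-1/2}$. Let $N\ge2$. Our standing assumption is
\begin{equation}
\tag{V}
\left\{
\begin{array}{ll}
({\rm i}) & \mbox{$\Omega={\mathcal C}\setminus\Sigma$ is a domain, where ${\mathcal C}\subset\R^N$ is an open cone}\\
 & \mbox{with vertex $0$ and $\Sigma$ is a closed polar set};\vspace{4pt}\\
({\rm ii}) & \mbox{$V\in L^\infty_{\rm loc}(\Omega)$ is real valued};\vspace{4pt}\\
({\rm iii}) & \mbox{$\int_\Omega[|\nabla\phi|^2+V\phi^2]\,dx\ge0$ for $\phi\in C_c^\infty(\Omega)$}.
\end{array}
\right.
\end{equation}
The cone need not have any regularity, and it may be $\R^N$. Let $H$ be the Friedrichs extension and $G(x,y,t)$ the kernel of $e^{-tH}$. For $\alpha\in\{0,1,2,\dots\}$ consider the estimate
\begin{equation}
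\tag{$\mbox{D}_\alpha$}
\|\nabla^\alpha e^{-tH}\phi\|_{L^{q,\theta}(\Omega)}
\le Ct^{-\frac N2\left(\frac1p-\frac1q\right)-\frac\alpha2}\|\phi\|_{L^{p,\sigma}(\Omega)},
\qquad t\ge1,\quad\phi\in C_c(\Omega).
\end{equation}
We say that ($\mbox{D}_\alpha$) holds if this is true for one choice of $C$ and of the Lorentz exponents, which may depend on $\alpha$. Here $1\le p\le q\le\infty$ and $\sigma,\theta\in[1,\infty]$, with $\sigma=p$ if $p\in\{1,\infty\}$ and $\theta=q$ if $q\in\{1,\infty\}$.

The large time behavior of the norms of $e^{-tH}$ was studied by Simon~\cite{S} and by Davies and Simon~\cite{DS}. For radial inverse square potentials, sharp norm and kernel estimates were found in \cite{IIY} and \cite{IKO}, and Ishige and Tateishi~\cite{IT01}, \cite{IT02} treated the derivatives. The latter authors proved the following rigidity theorem \cite[Theorem~1.3]{IT02}. Suppose that $V$ is radial, satisfies symbol estimates of all orders, and has inverse square asymptotics at $0$ and $\infty$, with a further restriction if $H$ is critical. If ($\mbox{D}_\alpha$) holds for all $\alpha$ and all $t>0$, then $V=0$. Their proof separates variables and uses the explicit exponents of the radial harmonic functions. A rigidity phenomenon of a similar kind on Lie groups is due to ter Elst, Robinson and Sikora~\cite{ERS}.

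We solve the problem with no assumption on the symmetry, smoothness or asymptotics of $V$. Some nondegeneracy is needed, because $V\equiv1$ in $\R^N$ satisfies every ($\mbox{D}_\alpha$). We only require that, for some $A\ge0$,
\begin{equation}
\tag{$\mbox{L}_A$}
\limsup_{t\to\infty}t^AG(x_0,x_0,t)>0\quad\mbox{for some $x_0\in\Omega$}.
\end{equation}
This is automatic if $V\le C|x|^{-2}$ far out in one subcone (see Subsection~7.1).

The answer involves two kinds of pairs $(\Gamma,V_\Gamma)$.
\begin{itemize}
\item[(CM)] $\Gamma$ is a chamber of a finite reflection group $W$, possibly trivial, in a Euclidean space, and
\begin{equation}
\label{eq:1.1}
V_\Gamma(x)=\sum_{a}\frac{m_a(m_a-1)}{(a\cdot x)^2}.
\end{equation}
Here $a$ runs over unit normals to the mirrors, one for each mirror, and the $m_a$ are positive integers which agree on conjugate mirrors. These are the rational Calogero--Moser potentials~\cite{OP} with integer multiplicities.
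\item[($\mbox{E}_n$)] In polar coordinates on $\R^2$, with $n\in\{1,2,\dots\}$,
\begin{equation}
\label{eq:1.2}
\Gamma=\left\{\frac\pi3<n\vt<\frac\pi2\right\},\qquad
V_\Gamma=\frac{n^2}{r^2}\left(\frac6{\sin^2n\vt}+\frac2{\cos^2n\vt}\right).
\end{equation}
\end{itemize}
A {\it model} is an orthogonal product of such pairs, the potentials being added.

\begin{theorem}
\label{Theorem:1.1}
Assume condition~{\rm (V)}. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] {\rm ($\mbox{L}_A$)} holds for some $A$, and {\rm ($\mbox{D}_\alpha$)} holds for infinitely many $\alpha$.
\item[{\rm (b)}] There is a model $(\Gamma,V_\Gamma)$ such that $\Omega\subset\Gamma$, $\Gamma\setminus\Omega$ is polar, and $V=V_\Gamma$ a.e.
\item[{\rm (c)}] {\rm ($\mbox{L}_A$)} holds for some $A$, and for every $\alpha$ there is $C>0$ such that
$$
|\nabla_x^\alpha G(x,y,t)|\le Ct^{-\frac{N+\alpha}2}\exp\left(-\frac{|x-y|^2}{Ct}\right),\qquad x,y\in\Omega,\quad t>0.
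$$
\end{itemize}
\end{theorem}
In the whole space a single estimate is enough.

\begin{theorem}
\label{Theorem:1.2}
Assume condition~{\rm (V)} with ${\mathcal C}=\R^N$, and {\rm ($\mbox{L}_A$)}. If {\rm ($\mbox{D}_\alpha$)} holds for one $\alpha\ge2A+N+1$, then $V=0$ a.e.
\end{theorem}

\begin{remark}
{\rm (i)} The potential in \eqref{eq:1.2} is of Calogero--Moser type, but $\Gamma$ is only one third of its chamber, and the potential is not symmetric about the side $n\vt=\pi/3$. The first example is $-\Delta+2x_1^{-2}+6x_2^{-2}$ in $\{0<\sqrt3\,x_1<x_2\}$.

{\rm (ii)} The order in Theorem~{\rm\ref{Theorem:1.2}} must grow linearly with $A$. Indeed, $V=\kappa(\kappa+N-2)|x|^{-2}$ with $\kappa>0$ satisfies {\rm ($\mbox{L}_{\kappa+N/2}$)}, and it satisfies {\rm ($\mbox{D}_\alpha$)} for $\alpha\le\kappa$ by {\rm\cite[Theorem~7.1]{IT02}}. We do not claim that the factor $2$ is optimal.
\end{remark}

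Theorem~\ref{Theorem:1.1} is reduced to a statement about polynomials. For a real rational function $V$, a linear space $\PP$ of real polynomials is called {\it invariant} if $(-\Delta+V)\PP\subset\PP$. It has {\it positive density} if $\limsup_{d\to\infty}d^{-N}\dim\PP_{\le d}>0$, where $\PP_{\le d}$ consists of the elements of degree at most $d$.

\begin{theorem}
\label{Theorem:1.3}
Let $V$ be a real rational function, homogeneous of degree $-2$ or zero. Let $\PP$ be a graded invariant space of positive density, and let $Q$ be the product of the distinct irreducible common factors of $\PP$. Then, up to a constant, $Q=\prod_a(a\cdot x)$ with real unit vectors $a$. The reflections in the {\rm walls} $a^\perp$ generate a finite group $W$, and $V$ is given by \eqref{eq:1.1}, where $m_a$ is the least order of vanishing of $\PP$ on $a^\perp$. Each irreducible factor $W'$ of $W$ is of one of two types:
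\begin{itemize}
\item[{\rm (i)}] every mirror of $W'$ is a wall, and $m_a$ is $W'$-invariant;
\item[{\rm (ii)}] $W'$ is dihedral with $6n$ mirrors. In suitable polar coordinates on its plane, its part of $V$ is the potential in \eqref{eq:1.2} and its walls are given by $n\vt\in\frac\pi2\Z\cup\frac\pi3\Z$.
\end{itemize}
\end{theorem}
For $V=0$, the spherical harmonics attached to Coxeter chambers were described by B\'erard and Besson~\cite{BB}, and polyhedral nodal domains were related to reflection groups in \cite{GHR}. There the walls are flat from the start. For curved walls the closest result is that of Toth and Zelditch~\cite{TZ}, which we compare with ours in Subsection~7.2.

We outline the proofs. A ratio limit of $e^{-tH}\phi$ is a positive polynomial solution of $Hh=0$, so $V$ is rational. After a blow-down, all eigenfunctions of the angular part of $H$ are polynomials, and Theorem~\ref{Theorem:1.3} applies. To prove that theorem we attach to $\PP$ a density on the space of great circles. It is carried by circles along which $Q$ has only real zeros and which have finitely many images under repeated reflection in $\{Q=0\}$. This excludes curved walls. We use the averaging method of Weinstein~\cite{W} and a commutator argument of the type in \cite{GL}. The symmetry of $V$ is then a problem on the circle, and the series ($\mbox{E}_n$) arises from the equality case of a counting inequality.

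Section~2 collects elementary lemmas. Section~3 shows that the walls are flat, and Section~4 solves the problem on the circle. Theorem~\ref{Theorem:1.3} is proved in Section~5, and Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2} in Section~6. Section~7 contains applications.

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants which may change from line to line.

\subsection{Invariant spaces of polynomials}
If $\PP$ is invariant, then $Vu$ is a polynomial for $u\in\PP$. Hence every element of $\PP$ vanishes on the complex pole set of $V$. The next lemma also holds for complex coefficients.

\begin{lemma}
\label{Lemma:2.1}
Let $\PP\ne\{0\}$ be invariant and vanish on a coordinate hyperplane $\{s=0\}$, with least order $m\ge1$. Then $V=m(m-1)s^{-2}+O(s^{-1})$ at generic points of it. All orders of vanishing in $\PP$ lie in $\{m,m+2,\dots\}$, and nonzero solutions of $Hu=0$ in $\PP$ have order $m$. If $V$ is even in $s$, then every $u\in\PP$ has the parity of $s^m$.
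\end{lemma}
{\bf Proof.}
For $u$ of order $m$, the identity $V=(\Delta u+Hu)/u$ gives the first claim. If $u$ has order $j>m$, then $Hu$ has order exactly $j-2$, which gives the second. If $V$ is even, apply this to the invariant space spanned by the even and odd parts of elements of $\PP$.
$\Box$

\begin{lemma}
\label{Lemma:2.2}
Let $U$ be a rational function of one variable with $U=O(s^{-2})$ at infinity. Suppose that $T:=-\partial_s^2+U$ preserves an infinite dimensional space of polynomials vanishing at $0$. Then $U$ is a constant multiple of $s^{-2}$.
\end{lemma}
{\bf Proof.}
On this space $T$ lowers degrees by at least $2$, and by exactly $2$ for large degrees. Its kernel has dimension one by Lemma~\ref{Lemma:2.1}. So there is a basis $u_0,u_1,\dots$ with $Tu_{j+1}=u_j$ and $\deg u_j=2j+O(1)$. The Wronskian of $u_0,\dots,u_{r-1}$ is nonzero and has degree at most $r^2/2+O(r)$. By Lemma~\ref{Lemma:2.1} it vanishes to order at least $r^2/2$ at each common complex zero of the space. Thus $0$ is the only common zero. It is therefore the only possible pole of $U$, and its order is at most $2$.
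$\Box$

\subsection{The exceptional potential}
Set $v_*(\vt):=6/\sin^2\vt+2/\cos^2\vt$. The Darboux--Crum transformation~\cite{Cr} built on $\sin\vt$ and $\sin3\vt$ is
$$
{\mathcal D}f:=f''-(3\cot\vt-\tan\vt)f'+3(\cot^2\vt)f.
$$
For $k^2\ne1,9$ it maps the solutions of $-f''=k^2f$ bijectively onto those of $-y''+v_*y=k^2y$. The function ${\mathcal D}f$ vanishes at $0$ if and only if $f(0)=0$, and at $\pi/2$ if and only if $f'(\pi/2)=0$. Moreover, ${\mathcal D}f(\pi/3)=(1-k^2)f(\pi/3)$. Put $y_k:={\mathcal D}\sin k\vt$. The Dirichlet eigenvalues on $(\pi/3,\pi/2)$ exceed $36$, so we obtain:

\begin{lemma}
\label{Lemma:2.3}
The Dirichlet eigenfunctions of $-\partial_\vt^2+v_*$ on $(\pi/3,\pi/2)$ are the $y_k$ with $k\in\{9,15,21,\dots\}$. They are trigonometric polynomials of exact degree $k$, and $r^{nk}y_k(n\vt)$ is a homogeneous polynomial. They are also Dirichlet eigenfunctions on $(0,\pi/3)$, where they are orthogonal to the eigenfunction $y_6$.
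\end{lemma}

\subsection{The ground state transform}
Let $h$ be a polynomial which is positive in an open set $O$, and let $V=\Delta h/h$. The form of $H$ at $hf$ is $\int_O|\nabla f|^2h^2\,dx$. We use two consequences, together with their analogues on the sphere.
\begin{itemize}
\item[(G1)] Multiplication by a smooth cutoff function is bounded in the form norm. Hence an element of the form domain is locally in $H^1_0(O)$ near any boundary point around which $V$ is bounded. If it is continuous up to the boundary, it vanishes on that part of $\partial O$ outside a polar set.
\item[(G2)] Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. The functions $\chi_j:=\eta(-j^{-1}\log|h|)$ vanish near $\{h=0\}$, tend to $1$ a.e., and satisfy $|h\nabla\chi_j|\le Cj^{-1}|\nabla h|$. Thus $\{h=0\}$ has capacity zero for the weight $h^2$.
\end{itemize}

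\section{Flatness of the walls}
This section proves the first part of Theorem~\ref{Theorem:1.3}.

\begin{theorem}
\label{Theorem:3.1}
Under the assumptions of Theorem~{\rm\ref{Theorem:1.3}}, $Q$ is a product of real linear forms, and the reflections in their kernels generate a finite group.
\end{theorem}
We may assume that $e:=\deg Q\ge1$. Replacing $\PP$ by $\PP\otimes\R[x_{N+1}]$ if necessary, we may also assume that $N\ge3$. Let $S:={\bf S}^{N-1}$ and $Z:=S\cap\{Q=0\}$. Norms of functions are taken in $L^2(S)$. Let $P_l$ be the projection onto the space $\YY_l$ of spherical harmonics of degree $l$, and set
$$
\nu:=\frac{N-2}2,\qquad L:=\sqrt{-\Delta_S+\nu^2}=\sum_l(l+\nu)P_l,\qquad N_d:=\dim\YY_{\le d}.
$$
Let $E_k\subset\YY_{\le k}$ be the complex span of the restrictions to $S$ of those $u\in\PP$ which are homogeneous of degree $k$ and satisfy $Hu=0$. Let $\Pi_k$ be the projection onto $E_k$. Then
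\begin{equation}
\label{eq:3.1}
(L^2+V)u=(k+\nu)^2u,\qquad u\in E_k.
\end{equation}
Since $V$ is real and $Vu$ is a polynomial, the $E_k$ are mutually orthogonal. Since $H$ lowers degrees, $\dim\PP_{\le d}\le(d+1)\sum_{k\le d}\dim E_k$. Hence
\begin{equation}
\label{eq:3.2}
\sum_{k\le d}\dim E_k\ge cN_d\quad\mbox{for infinitely many $d$}.
\end{equation}

We first show that, on average, the elements of $E_k$ are close to free spherical harmonics.

\begin{lemma}
\label{Lemma:3.1}
$\sum_{k\le d}\|\Pi_k-P_k\Pi_k\|_{\rm HS}^2=o(N_d)$ as $d\to\infty$. In particular, $|x|^2$ does not divide $Q$.
\end{lemma}
{\bf Proof.}
Let $\chi\in C_c^\infty(S\setminus Z)$ with $0\le\chi\le1$. Let $u\in E_k$ with $\|u\|=1$, and put $\lambda:=k+\nu$. The function
$$
z(t):=(\cos tL-i\lambda L^{-1}\sin tL)u-e^{-it\lambda}u
$$
has zero Cauchy data and solves $(\partial_t^2+L^2)z=e^{-it\lambda}Vu$. The potential is bounded near the support of $\chi$. By finite propagation speed and the energy inequality, $\|\chi\partial_tz\|\le C$ for $|t|\le t_0$, where $C$ and $t_0\in(0,\pi)$ depend only on $\chi$ and $V$. Consider
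$$
\Phi(t):=i\lambda^{-1}e^{it\lambda}\chi\partial_tz
=\chi\left[e^{it\lambda}(\cos tL-i\lambda^{-1}L\sin tL)u-u\right].
$$
Because $u\in\YY_{\le k}$, we have $\|\Phi\|\le3$, and the frequencies $k-l$ and $k+l+N-2$ of $\Phi$ are nonnegative integers. So $\Phi$ is a polynomial in $e^{it}$, and its constant term is $\chi(P_ku-u)$. Subharmonicity of $\log\|\Phi\|$ in the unit disc gives $\|\chi(P_ku-u)\|\le C\lambda^{-t_0/\pi}$. Therefore
$$
\|u-P_ku\|^2=\langle u-P_ku,u\rangle\le C\lambda^{-t_0/\pi}+\|(1-\chi)u\|.
$$
Sum over orthonormal bases of $E_0,\dots,E_d$. They form an orthonormal system in $\YY_{\le d}$, so $\sum|u(x)|^2\le N_d/|S|$. The sum is thus at most $o(N_d)+|S|^{-1/2}N_d\|1-\chi\|$, and $\|1-\chi\|$ can be made arbitrarily small. Finally, if $|x|^2$ divided $Q$, then $P_k\Pi_k=0$ for all $k$, contrary to \eqref{eq:3.2}.
$\Box$\vspace{5pt}

Fix a free ultrafilter on the set of $d$ in \eqref{eq:3.2}. Let ${\mathcal M}$ be the tracial ultraproduct of the matrix algebras ${\rm End}(\YY_{\le d})$. It consists of the norm bounded sequences $(T_d)$ modulo those with $\lim N_d^{-1}\|T_d\|_{\rm HS}^2=0$. It is a von Neumann algebra with trace $\tau((T_d))=\lim N_d^{-1}{\rm tr}\,T_d$.

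Let $X$ be the unit cosphere bundle of $S$ and ${\mathcal G}$ the manifold of oriented great circles, both with their invariant probability measures. We use two classical facts (see \cite[Sections~29.1 and 29.2]{Ho} and \cite{W}). Let $B$ be a classical pseudodifferential operator of order $0$ with principal symbol $b$. By the Szeg\H{o} limit theorem, the class in ${\mathcal M}$ of its compressions to $\YY_{\le d}$ depends only on $b$, has trace $\int_Xb$, and defines a $*$-homomorphism. This extends to a normal embedding $L^\infty(X)\subset{\mathcal M}$. By Egorov's theorem, $\sum_kP_kBP_k$ has principal symbol $\langle b\rangle$, the mean of $b$ over great circles.

For a bounded measurable function $g$ on $S$, approximation in $L^2(S)$ shows that $gB$ has class $gb$ and that $\sum_kP_kgBP_k$ has class $\langle gb\rangle$.

Let $\Pi\in{\mathcal M}$ be the projection given by $\sum_{k\le d}\Pi_k$. Define $f\in L^\infty({\mathcal G})$ by
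$$
\tau(\Pi\varphi)=\int_{\mathcal G}f\varphi,\qquad\varphi\in L^\infty({\mathcal G}).
$$
Then $0\le f\le1$, and $\int f>0$ by \eqref{eq:3.2}.

\begin{lemma}
\label{Lemma:3.2}
Let $g$, $B$ and $b$ be as above. Let $T_k:\YY_{\le k}\to L^2(S)$ be uniformly bounded operators with $T_k=gB$ on $\YY_k$. If $\|\Pi_kT_k\Pi_k\|\to0$, then $\Pi\langle gb\rangle\Pi=0$.
\end{lemma}
{\bf Proof.}
By Lemma~\ref{Lemma:3.1}, $\Pi$ is also the class of $\sum_{k\le d}P_k\Pi_kP_k$. So $\Pi\langle gb\rangle\Pi$ is represented by a block diagonal operator, whose $k$-th block has Hilbert--Schmidt norm at most
$$
\|\Pi_kP_kT_kP_k\Pi_k\|_{\rm HS}\le\|\Pi_kT_k\Pi_k\|(\dim E_k)^{1/2}+C\|\Pi_k-P_k\Pi_k\|_{\rm HS}.
$$
The squares of these numbers sum to $o(N_d)$.
$\Box$

\begin{lemma}
\label{Lemma:3.3}
Almost every circle in $\{f>0\}$ crosses $Z$ transversally at $2e$ regular points.
\end{lemma}
{\bf Proof.}
Parametrize $\gamma\in{\mathcal G}$ by arc length $t$ and put $\zeta=e^{it}$. Then $\zeta^eQ(\gamma(t))$ is a polynomial in $\zeta$. Since $Q$ is square free and not divisible by $|x|^2$, this polynomial has $2e$ simple nonzero roots for a.e.\ $\gamma$. The roots are symmetric under $\zeta\mapsto1/\bar\zeta$. Suppose that for such a $\gamma$ they do not all lie on the unit circle. On a small neighborhood $U$ of $\gamma$, with a smooth choice of base points, the roots are smooth functions, and one of them satisfies $|\zeta_0|<1$. We must show that $f=0$ a.e.\ in $U$.

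For $\varphi\in C_c^\infty(U)$ put $b:=\varphi\,\zeta/(\zeta-\zeta_0)$. Then $\langle b\rangle=\varphi$, and $Qb$ is a finite sum of terms $a_j\zeta^j$ with $j>-e$ and $a_j\in C_c^\infty(U)$. In any given order, $a_j\zeta^j$ is the principal symbol of an operator mapping each $\YY_k$ to $\YY_{k+j}$: take any quantization $T$ and average $e^{-ijt}e^{itL}Te^{-itL}$ over $t\in[0,2\pi]$.

We claim that for every $M$ there are operators, microsupported over $U$, with
\begin{equation}
\label{eq:3.3}
T=QB+R,\qquad T\YY_k\perp\YY_{\le k-e}\quad\mbox{for all $k$},
\end{equation}
where $B$ has principal symbol $b$ and $R$ has order $-M$. The case $M=1$ has just been shown. By Lagrange interpolation at the roots on the unit circle, the principal symbol of $R$ can be written as $a'+Qb'$, with $a'$ a polynomial in $\zeta$ and $b'$ smooth. Subtract from $T$ a quantization of $a'$ of the above kind, and add to $B$ a quantization of $b'$. This lowers the order of $R$ by one and proves the claim.

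For $w\in\YY_{\le k}$ we have $\|w\|_\infty^2\le CN_k\|w\|^2$. Also $|\{|Q|<\delta\}|\le C\delta^{1/e}$. So half of the mass of $|w|^2$ lies in $\{|Q|\ge ck^{-C}\}$, and $\|w\|\le Ck^C\|Qw\|$. Now let $u\in E_k$ and $w\in\YY_k$ be unit vectors. Since $u/Q\in\YY_{\le k-e}$, \eqref{eq:3.3} gives
$$
|\langle Bw,u\rangle|=|\langle Rw,u/Q\rangle|\le C_Mk^{C-M}.
$$
For large $M$, Lemma~\ref{Lemma:3.2} with $T_k=BP_k$ yields $\Pi\varphi\Pi=0$. Hence $\int f\varphi=0$.
$\Box$\vspace{5pt}

Near a regular point of $Z$ use Fermi coordinates $(s,y)$, so that $Z=\{s=0\}$. For $(y,\eta)\in T^*Z$ with $|\eta|<1$, let $\gamma_\pm(y,\eta)$ be the circle through $y$ with tangential momentum $\eta$ and $\pm\dot s>0$. The maps $\gamma_\pm$ are local diffeomorphisms. The planes of $\gamma_+(y,\eta)$ and $\gamma_-(y,\eta)$ are exchanged by the reflection in $\nabla Q(y)^\perp$.

\begin{lemma}
\label{Lemma:3.4}
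If $F$ is a Borel subset of an open set on which both $\gamma_\pm$ are injective, then $\Pi1_{\gamma_+(F)}\Pi=\Pi1_{\gamma_-(F)}\Pi$.
\end{lemma}
{\bf Proof.}
We have $V=\Delta u/u$ for a polynomial $u$, and the poles of $V$ lie in $\{Q=0\}$. Hence $V=c_0s^{-2}+s^{-1}V_1(s,y)$ in the coordinate patch, with $c_0$ constant and $V_1$ smooth. Let $B:=\chi(s)a(y)\partial_y^\beta$, where $\chi a$ is smooth with compact support in the patch and $\chi=1$ near $0$. Let $u,u'\in E_k$ be unit vectors. Both $Bu$ and $u'$ vanish on $\{s=0\}$. Green's formula and \eqref{eq:3.1} give
$$
\int_{s>0}([L^2,B]u)\,\overline{u'}=-\int_{s>0}([V_1,B]u)\,\frac{\overline{u'}}s=O(k^{|\beta|}).
$$
Here we used Hardy's inequality and the bound $\|w\|_{H^j}\le Ck^j\|w\|$ on $\YY_{\le k}$. So Lemma~\ref{Lemma:3.2} applies to $T_k:=(k+\nu)^{-|\beta|-1}1_{s>0}[L^2,B]$.

The symbol of $[L^2,B]L^{-|\beta|-1}$ is a nonzero constant times the derivative of $\chi(s)a(y)\eta^\beta$ along the geodesic flow. Integrating over the arcs in $\{s>0\}$, we find
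$$
\Pi\,\widehat b\,\Pi=0,\qquad\mbox{where}\quad
\widehat b(\gamma):=\sum_{\gamma_+(y,\eta)=\gamma}b(y,\eta)-\sum_{\gamma_-(y,\eta)=\gamma}b(y,\eta),
$$
for $b=a(y)\eta^\beta$. The sums have at most $2e$ terms. By the Weierstrass and monotone class theorems, the identity holds for all bounded Borel $b$. Take $b=1_F$.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:3.1}.}
\step1
The {\it orbit} of a circle is the set of circles obtained from it by successive reflections at transversal crossings of $Z$. Countably many local diffeomorphisms $\gamma_\mp\circ\gamma_\pm^{-1}$ describe all these reflections. Taking traces in Lemma~\ref{Lemma:3.4}, we see that they preserve $\{f>0\}$ up to null sets.

Suppose that the orbit of $\gamma$ has at least $M$ elements. Then $M$ compositions of reflections map a neighborhood of $\gamma$ to disjoint sets. For a Borel subset $F$ of this neighborhood, Lemma~\ref{Lemma:3.4} gives $M\,\Pi1_F\Pi\le\Pi$. Hence $\|1_F\Pi1_F\|=\|\Pi1_F\Pi\|\le1/M$, and $\int_Ff\le|F|/M$. Thus $f\le1/M$ a.e.\ on the set of circles with at least $M$ images.

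Together with Lemma~\ref{Lemma:3.3}, this gives a number $M$ and a set of circles of positive measure whose orbits have at most $M$ elements, each crossing $Z$ transversally $2e$ times. In particular, every irreducible factor of $Q$ vanishes at a regular point of $Z$.

\step2
Call a complex $2$-plane in $\C^N$ {\it regular} if $Q$ has $e$ simple projective roots $y$ on it and $\nabla Q(y)\cdot\nabla Q(y)\ne0$ at each of them. Its $e$ images under the reflections in the hyperplanes $\nabla Q(y)^\perp$ are then defined. Let ${\mathcal F}$ be the union of all sets of at most $M$ regular planes which are closed under these reflections. By Chevalley's theorem, ${\mathcal F}$ is a constructible subset of the complex Grassmannian. By Step~1 it is Zariski dense. So it contains a nonempty Zariski open set, and hence a dense set of real planes.

\step3
Suppose that $Z$ has normal curvature $\kappa>0$ at a regular point $y$, in a unit tangent direction $\xi$, with respect to a unit normal ${\bf n}$. Start a geodesic at $y$ in the direction $\xi\cos\epsilon+{\bf n}\sin\epsilon$. For $t=O(\epsilon)$ its signed distance from $Z$ is $\epsilon t-\kappa t^2/2+O(\epsilon^3)$. So it returns to $Z$ at time $2\epsilon/\kappa+O(\epsilon^2)$, at the angle $\epsilon+O(\epsilon^2)$. The reflection there changes the unit bivector of its plane by $2\epsilon\,y\wedge{\bf n}+O(\epsilon^2)$.

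Repeating this $M$ times, with $\epsilon$ small, we obtain $M+1$ distinct planes. The same holds for all nearby initial planes, contrary to Step~2. Thus the regular part of $Z$ is totally geodesic, and every factor of $Q$ is real and linear.

Let $W$ be the group generated by the corresponding reflections. By Step~2, a dense set of real planes have $W$-orbits with at most $M$ elements. Since $N\ge3$, two orthogonal maps which differ modulo $\pm1$ act differently on a generic plane. Hence $|W|\le2M$.
$\Box$

\section{A problem on the circle}
Let $\vt_1<\dots<\vt_r<\vt_1+\pi$ have differences in $\pi{\bf Q}$, and put $\vt_{i+r}:=\vt_i+\pi$. We call these points walls. Let $\ell_i\in\{0,1,2,\dots\}$, and let $b_i\in\R$ with $\sum_{i=1}^rb_i=0$. Consider
\begin{equation}
\label{eq:4.1}
-y''+vy=k^2y,\qquad
v(\vt):=\sum_{i=1}^r\left[\frac{\ell_i(\ell_i+1)}{\sin^2(\vt-\vt_i)}+b_i\cot(\vt-\vt_i)\right].
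\end{equation}

\begin{theorem}
\label{Theorem:4.1}
Let ${\mathcal K}$ be a set of positive integers with $\sum_{k\in{\mathcal K}}1/k=\infty$. Suppose that, for each $k\in{\mathcal K}$, equation~\eqref{eq:4.1} has a nonzero entire solution vanishing at all walls. Then all $b_i$ vanish, and one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $v$ is even about every wall;
\item[{\rm (ii)}] after a translation, $v(\vt)=n^2v_*(n\vt)$ for some $n$, and the points $n\vt_i$ lie in $\frac\pi2\Z\cup\frac\pi3\Z$, but not all in $\frac\pi2\Z$.
\end{itemize}
\end{theorem}
The series in Step~1 below goes back to Gasymov~\cite{Ga}. Step~4 rederives, in the form we need, the known structure of potentials with trivial monodromy (see \cite{DG} and \cite{CFV}).\vspace{5pt}

\noindent
{\bf Proof.}
We may assume that $v\not\equiv0$. Write $[y,z]:=yz'-y'z$. At the wall $\vt_i$, let $\varphi_i$ be the solution with $\varphi_i\sim(\vt-\vt_i)^{\ell_i+1}$. For any solution $y$ put
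$$
L_i(y):=\lim_{\vt\to\vt_i}(\vt-\vt_i)^{\ell_i}y(\vt)=\frac{[y,\varphi_i]}{2\ell_i+1}.
$$
By the Frobenius method, continuation around $\vt_i$ sends $y$ to $y+\mu_i(k^2)L_i(y)\varphi_i$, where $\mu_i$ is a polynomial.

\step1
Put $w:=e^{2i\vt}$ and $w_j:=e^{2i\vt_j}$. For ${\rm Im}\,\vt>0$ we have $v=\sum_{l\ge1}v_lw^l$ with $|v_l|\le Cl$. Define a solution, meromorphic in $k$, by
$$
\psi_+(\vt,k):=e^{ik\vt}F(w,k),\quad F:=\sum_{j\ge0}a_jw^j,\quad a_0=1,\quad
4j(j+k)a_j=-\sum_{l=1}^jv_la_{j-l}.
$$
For ${\rm Re}\,k\ge0$ we have $|j+k|\ge|k|$. Summing the recursion gives
\begin{equation}
\label{eq:4.2}
|F-1|\le\frac C{|k|\,{\rm Im}\,\vt}\qquad\mbox{when $|k|\,{\rm Im}\,\vt$ is large}.
\end{equation}
Let $\psi_-(\vt,k):=\overline{\psi_+(\bar\vt,\bar k)}$ for ${\rm Im}\,\vt<0$. Both solutions extend to the real intervals $I_j:=(\vt_j,\vt_{j+1})$. Set $p_j^\pm(k):=e^{\mp ik\vt_j}L_j(\psi_\pm)$.

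Fix $\vt_*\in\R$, write $\vt=\vt_*+z/|k|$, and let $k\to\infty$ with $k/|k|\to\omega$. The equation tends to $-y''+\ell(\ell+1)z^{-2}y=\omega^2y$, where $\ell=\ell_j$ if $\vt_*=\vt_j$ and $\ell=0$ off the walls. At a wall, $|k|^{\ell+1}\varphi_j$ tends to the regular solution. By \eqref{eq:4.2}, $e^{-ik\vt_*}\psi_+$ tends to the unique solution which is asymptotic to $e^{i\omega z}$ as ${\rm Im}\,z\to\infty$. This is a Riccati--Hankel function. Hence, as $k\to\infty$ in ${\rm Re}\,k\ge0$,
\begin{equation}
\label{eq:4.3}
p_j^\pm\sim(2\ell_j-1)!!\,(\mp ik)^{-\ell_j},\qquad
\psi_\pm\sim e^{\pm ik\vt},\qquad\psi_\pm'\sim\pm ike^{\pm ik\vt},
\end{equation}
the last two at each fixed real $\vt$ off the walls.

\step2
Put $\rho_j:=(-1)^{\ell_j}p_j^+/p_j^-$, so that $\rho_j\to1$. For $k\in{\mathcal K}$, the functionals $L_j$ and $L_{j+1}$ on solutions in $I_j$ have the same kernel. Therefore
$$
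\rho_j(k)/\rho_{j+1}(k)=(-1)^{\ell_j+\ell_{j+1}}e^{2ik(\vt_{j+1}-\vt_j)}
$$
for large $k\in{\mathcal K}$. The right side takes finitely many values, so it is eventually $1$. The bounded holomorphic function $\rho_j-\rho_{j+1}$ on a right half plane then has zeros which violate the Blaschke condition. Thus all $\rho_j$ are equal to one meromorphic function $\rho$.

\step3
We show that all $\mu_j$ vanish. Let $k=i\kappa$ with $\kappa\to+\infty$, and write $y_\pm:=\psi_\pm(\cdot,i\kappa)$ on $I_j$. Since $\overline{y_-}=\psi_+(\cdot,-i\kappa)$, evaluation at $w=0$ gives $[y_+,\overline{y_-}]=2\kappa$. Hence
$$
y_-=\gamma_j\overline{y_-}+\beta y_+,\qquad y_+=\gamma_j\overline{y_+}+\beta'y_-,\qquad
\gamma_j:=\frac{[y_+,y_-]|_{I_j}}{2\kappa}.
$$
Computing Wronskians at the midpoint $\vt_*$ of $I_j$ by \eqref{eq:4.3}, we get $\beta=O(e^{2\kappa\vt_*})$ and $\beta'=O(e^{-2\kappa\vt_*})$. Apply $L_{j+1}$ to the first relation and $L_j$ to the second. This gives
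$$
\gamma_j=p_{j+1}^-\big/\overline{p_{j+1}^-}+O(e^{-c\kappa})=p_j^+\big/\overline{p_j^+}+O(e^{-c\kappa}).
$$
So $\gamma_j/\gamma_{j-1}=\rho/\bar\rho+O(e^{-c\kappa})$ for every $j$. Since $\gamma_{j+r}=\gamma_j$ and $\rho\to1$, it follows that $\rho/\bar\rho=1+O(e^{-c\kappa})$. Thus $\gamma_j-\gamma_{j-1}=O(e^{-c\kappa})$.

On the other hand, $\psi_+$ and $\psi_-$ pass $\vt_j$ on opposite sides. Hence
$$
2\kappa|\gamma_j-\gamma_{j-1}|=(2\ell_j+1)|\mu_j(-\kappa^2)p_j^+p_j^-|.
$$
By \eqref{eq:4.3} the polynomial $\mu_j(-\kappa^2)$ decays exponentially, and so it is zero.

\step4
All solutions are now meromorphic in $\vt$. For $k\notin\Z$, the solutions $\psi_+(\cdot,k)$ and $\psi_-(\cdot,-k)$ have the same multiplier under $\vt\mapsto\vt+\pi$, so they are proportional. Thus $F$ is rational in $w$ and bounded at $w=\infty$, and $F\prod_{j=1}^r(w-w_j)^{\ell_j}$ is a polynomial of degree at most $\sum\ell_j$. By the recursion, $F$ is also rational in $k$, it tends to $1$ as $k\to\infty$, and its poles in $k$ are simple and lie at negative integers. Call them $-k_1,\dots,-k_g$, where $0=:k_0<k_1<\dots<k_g$. We have $g\ge1$ since $v\not\equiv0$.

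Put $P:=F\prod_{j=1}^g(k+k_j)$ and $\Psi(k):=e^{ik\vt}P(w,k)$. This is a nonzero solution for every $k$. Evaluation at $w=0$ and $w=\infty$ gives
\begin{equation}
\label{eq:4.4}
[\Psi(k),\Psi(-k)]=-2ik\prod_{j=1}^g(k_j^2-k^2)=-2ikP(\infty,k)P(\infty,-k).
\end{equation}
The polynomial $P(\infty,k)$ is monic of degree $g$. It does not vanish at $-k_j$, because the exponents at $w=\infty$ are then $\pm k_j/2$. Hence $P(\infty,k)=\prod(k-k_j)$, and
\begin{equation}
\label{eq:4.5}
\psi_-(\cdot,k)=(-1)^g\,\Psi(-k)\Big/\prod_{j=1}^g(k+k_j).
\end{equation}
Expand $F=1+\xi/k+O(k^{-2})$. The equation gives $2i\,d\xi/d\vt=v$. As $\xi$ is single valued, all $b_j$ vanish. Integration from $w=0$ to $w=\infty$ gives $\xi(\infty)=-\sum\ell_j(\ell_j+1)$. Comparing with $P(\infty,k)$, we obtain
\begin{equation}
\label{eq:4.6}
\sum_{j=1}^gk_j=\sum_{j=1}^r\frac{\ell_j(\ell_j+1)}2.
\end{equation}

For a wall $\vt_a$ put $R_a(k):=e^{-ik\vt_a}L_a(\Psi(k))$. By \eqref{eq:4.3}, this is a polynomial of degree $e_a:=g-\ell_a$. By \eqref{eq:4.5}, $\rho(k)=(-1)^{e_a}R_a(k)/R_a(-k)$ for all $a$. A zero $k_*$ of $\rho$ would be a common zero of the $R_a$. Then $P(\cdot,k_*)$ would have no pole on the Riemann sphere and would vanish at the walls, which is impossible. So $\rho\equiv1$, that is,
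\begin{equation}
\label{eq:4.7}
R_a(-k)=(-1)^{e_a}R_a(k).
\end{equation}
Expand $\Psi(\pm k)$ in a Frobenius basis at $\vt_a$ which is entire in $k^2$. Then \eqref{eq:4.4} and \eqref{eq:4.7} show that $R_a$ divides $k\prod(k^2-k_j^2)$.

\step5
Call an index $j\in\{0,\dots,g\}$ {\it missing} at the wall $\vt_a$ if $R_a(k_j)=0$. By Step~4, $e_a$ is the number of missing indices, those with $j\ge1$ being counted twice. By \eqref{eq:4.4}, $\Psi(k_j)=c_j\Psi(-k_j)$ with $c_j\ne0$. Applying $L_a$, we get
\begin{equation}
\label{eq:4.8}
w_a^{k_j}=(-1)^{e_a}c_j\qquad\mbox{if $j$ is not missing at $\vt_a$}.
\end{equation}
For $1\le j\le g$, let $n_j:=k_j-k_{j-1}$, and let $S_j$ be the set of $w_a$ at which neither $j-1$ nor $j$ is missing. On $S_j$ we have $w^{n_j}=c_j/c_{j-1}$, so $|S_j|\le n_j$. A missing index excludes $w_a$ from at most two of the $S_j$, and from only one if the index is $0$. So $w_a$ lies in at least $g-e_a=\ell_a$ of them. Consequently,
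$$
\sum_{j=1}^gk_j=\sum_{j=1}^g(g+1-j)n_j\ge\sum_{a=1}^r\ \sum_{j:\,w_a\in S_j}(g+1-j)\ge\sum_{a=1}^r\frac{\ell_a(\ell_a+1)}2.
$$
By \eqref{eq:4.6} equality holds throughout. Thus $|S_j|=n_j$, and $w_a\in S_j$ exactly when $j>e_a$. Moreover, the exclusions caused by different missing indices do not overlap. Hence the missing indices at $\vt_a$ are $e_a-1,e_a-3,\dots$.

Translate $\vt$ so that $1\in S_1$. No index is missing at this wall, so all $c_j=1$. Let ${\bf U}_l$ denote the group of $l$-th roots of unity, and put $n:=n_1$. Then $S_j={\bf U}_{n_j}$, these groups increase with $j$, and $\ell_a$ is the number of them containing $w_a$. The reflection about $\vt_a$ is $w\mapsto w_a^2/w$. If all $w_a$ lie in ${\bf U}_{2n}$, it preserves each $S_j$, and (i) holds.

By \eqref{eq:4.8}, $w_a^n=1$ if $e_a=0$, $w_a^n=-1$ if $e_a$ is odd, and $w_a^{n+n_2}=1$ if $e_a\ge2$ is even. Suppose that some $w_a$ lies outside ${\bf U}_{2n}$. Then $g\ge2$ and $n_2>n$. The points of $S_2\setminus S_1$ have $e=1$, so they satisfy $w^n=-1$. This forces $n_2=2n$, and all walls lie in ${\bf U}_{2n}\cup{\bf U}_{3n}$. The group $S_g$ lies in this union and contains ${\bf U}_{2n}$, so it equals ${\bf U}_{2n}$. Hence $k_j=(2j-1)n$, and our wall has $\ell_a=0$, with $e_a=g$ even. If $g\ge4$, then \eqref{eq:4.8} gives $w_a^{3n}=w_a^{7n}=1$, so $w_a^n=1$, which is false. Therefore $g=2$, and (ii) holds.
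$\Box$

\section{Proof of Theorem~\ref{Theorem:1.3}}
{\bf Proof of Theorem~\ref{Theorem:1.3}.}
By Theorem~\ref{Theorem:3.1} and Lemma~\ref{Lemma:2.1}, $V=V_\Gamma+V'$, where $V_\Gamma$ denotes the sum \eqref{eq:1.1} over the walls and $QV'$ is a polynomial.

\step1
Let $F$ be the intersection of two distinct walls, and write $x=(z,y)\in F^\perp\oplus F$. For $u\in\PP$, let $u_F$ be the part of lowest degree in $z$. Since $V=\Delta u/u$ for some $u\in\PP$, the limit $V_F:=\lim_{\epsilon\to0}\epsilon^2V(\epsilon z,y)$ exists. The span $\PP_F$ of the $u_F$ is invariant under $-\Delta_z+V_F$ and has the same graded dimensions as $\PP$.

Fix a real $y$ outside a suitable countable union of proper algebraic subsets, and let ${\mathcal L}:=\{u(\cdot,y):u\in\PP_F\}$. In each degree in $z$, the dimension of ${\mathcal L}$ is the rank of $\PP_F$ over the field $\R(y)$. Hence $\dim\PP_{\le d}\le Cd^{N-2}\dim{\mathcal L}_{\le d}$, and ${\mathcal L}$ has positive density in the plane. Its elements vanish on the walls through $F$. So the kernel of $-\Delta_z+V_F$ in ${\mathcal L}$ has dimension at most one in each degree, and the degrees in which it is nonzero form a set of positive upper density.

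The function $v(\vt):=V_F(\cos\vt,\sin\vt,y)$ tends to $0$ as $|{\rm Im}\,\vt|\to\infty$. Thus it has the form \eqref{eq:4.1} with $\ell_a=m_a-1$. The angles between the walls are in $\pi{\bf Q}$ because $W$ is finite. So Theorem~\ref{Theorem:4.1} applies.

\step2
Since the $b_i$ vanish, $\epsilon^2V'(\epsilon z,y)\to0$. Let $a^\perp\supset F$ be a wall, and suppose that $l$ other walls contain $F$. Then $QV'$ vanishes on $F$ to order at least $l$. So the restriction of $(a\cdot x)V'$ to $a^\perp$ has no pole along $F$. As this holds for all $F$, the restriction is a polynomial. It is homogeneous of degree $-1$, hence zero. Thus $V'$ has no poles, and $V'=0$.

\step3
Suppose that alternative~(i) of Theorem~\ref{Theorem:4.1} holds for all $F$ in a wall $a^\perp$. Then $V$ is even about $a^\perp$. By Lemma~\ref{Lemma:2.1}, the reflection acts on $\PP$ by a sign, so it preserves the walls and their multiplicities. If this holds for all walls of an irreducible factor $W'$, then $W'$ is of type~(i), since each reflection in $W'$ is conjugate to a generator.

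Otherwise alternative~(ii) holds for some $F$. The walls through $F$ then generate a dihedral group with $6n$ mirrors. In an irreducible finite reflection group of rank at least $3$, a parabolic subgroup of rank two has at most $5$ mirrors \cite{Hu}. So this dihedral group is a factor of $W$. The potential is even about the walls $n\vt\in\frac\pi2\Z$. By Lemma~\ref{Lemma:2.1} again, all the lines $n\vt\in\frac\pi3\Z$ are walls. This is type~(ii).
$\Box$

\begin{lemma}
\label{Lemma:5.1}
Let $z$ be the variable in the plane of a factor of type~{\rm (ii)}, and let $u\in\PP$. With the other variables fixed, each part of $u$ homogeneous in $z$ is a power of $|z|$ times a combination of $y_9(n\vt),y_{15}(n\vt),\dots$. If nonzero, it has degree at least $9n$.
\end{lemma}
{\bf Proof.}
Write $H=H_z+H'$, where $H'$ acts in the other variables. Then $H_z^ju=(H-H')^ju$ is a polynomial in $z$ vanishing on the walls of the factor. For generic values of the other variables, the homogeneous parts of these polynomials span a finite dimensional space on $|z|=1$. It is invariant under the symmetric operator $-\partial_\vt^2+n^2v_*(n\vt)$, so it is spanned by eigenfunctions vanishing on the walls. Now use Lemma~\ref{Lemma:2.3}.
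$\Box$

\section{Proofs of Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2}}
In the next four lemmas we assume (V), ($\mbox{L}_A$) and ($\mbox{D}_\alpha$), where $J:=\alpha-N\ge2A+1$.

\begin{lemma}
\label{Lemma:6.1}
There is a polynomial $h$, positive in $\Omega$, such that $V=\Delta h/h$.
\end{lemma}
{\bf Proof.}
Fix a nonzero $\phi_0\in C_c^\infty(\Omega)$ with $\phi_0\ge0$. Put $a(t):=\langle e^{-tH}\phi_0,\phi_0\rangle$ and $u_t:=e^{-tH}\phi_0/a(t)$. The parabolic Harnack inequality gives $G(x_0,\cdot,1)\le Ce^{-2H}\phi_0$. So ($\mbox{L}_A$) yields $a(t_j)\ge ct_j^{-A}$ for some $t_j\to\infty$. Since $a$ is decreasing and log-convex, this implies $a'(t)/a(t)\to0$.

For $\psi\in C_c^\infty(\Omega)$ we have $|\psi|\le Ce^{-H}\phi_0$. Hence $u_t$ is bounded in $L^1_{\rm loc}(\Omega)$, and
$\langle He^{-tH}\psi,\psi\rangle\le\langle e^{-(t-1)H}\psi,\psi\rangle\le Ca(t)$. By the Schwarz inequality,
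$$
|\langle u_t,H\psi\rangle|\le C|a'(t)/a(t)|^{1/2}\to0.
$$
By ($\mbox{D}_\alpha$) and $\alpha>2A$, $\nabla^\alpha u_{t_j}\to0$ in $L^1_{\rm loc}(\Omega)$. So a subsequence of $u_{t_j}$ converges in $L^1_{\rm loc}(\Omega)$ to a polynomial $h\ge0$ with $\langle h,\phi_0\rangle=1$ and $\Delta h=Vh$. The strong maximum principle gives $h>0$.
$\Box$\vspace{5pt}

We now replace $\Omega$ by ${\mathcal C}\cap\{h\ne0\}$, and remove the origin from ${\mathcal C}$. This changes $\Omega$ by a polar set on which $V$ is locally bounded. It does not change $H$, and ($\mbox{D}_\alpha$) persists by Fatou's lemma. Let $D:=\deg h$ and $h_R:=R^{-D}h(R\,\cdot)$, and let $h_\infty$ be the leading form of $h$. For $1\le R\le\infty$, let $H_R$ be the Friedrichs operator with potential $V_R:=\Delta h_R/h_R$ in $\Omega_R:={\mathcal C}\cap\{h_R\ne0\}$. All these operators act in $L^2({\mathcal C})$. By scaling, for $\phi\in C_c^\infty(\Omega_\infty)$ and large finite $R$,
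\begin{equation}
\label{eq:6.1}
\|e^{-tH_R}\phi\|_{L^2}+\|\nabla^\alpha e^{-tH_R}\phi\|_{L^1(\Omega_R\cap B(0,1))}\le C,\qquad1\le t\le2.
\end{equation}

\begin{lemma}
\label{Lemma:6.2}
$e^{-tH_R}\to e^{-tH_\infty}$ weakly as $R\to\infty$.
\end{lemma}
{\bf Proof.}
Let $\lambda>0$, $\phi\in C_c^\infty(\Omega_\infty)$ and $h_Rf_R:=(H_R+\lambda)^{-1}\phi$. The Markov property and the energy estimate give
$$
|f_R|\le C,\qquad\int(|\nabla f_R|^2+f_R^2)h_R^2\,dx\le C.
$$
Any weak limit $h_\infty f$ obeys the same bounds and solves the limit equation in $\Omega_\infty$. For $\chi\in C_c^\infty(\{h_\infty\ne0\})$, the functions $\chi f_R$ are bounded in $H^1_0(\Omega_\infty)$. So $h_\infty\chi f$ lies in the form domain of $H_\infty$. By (G2), followed by a cutoff at infinity, so does $h_\infty f$. Thus $h_\infty f=(H_\infty+\lambda)^{-1}\phi$. Weak convergence of the resolvents for all $\lambda>0$ implies weak convergence of the spectral measures, and the lemma follows.
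$\Box$

\begin{lemma}
\label{Lemma:6.3}
We have $D\le2A$. Moreover, for each $\phi\in C_c^\infty(\Omega_\infty)$ there is one polynomial $T$ such that $e^{-H_\infty}\phi=T+O(|x|^J)$ as $x\to0$ in every circular cone $\Gamma'$ with $\overline{\Gamma'}\subset\Omega_\infty\cup\{0\}$.
\end{lemma}
{\bf Proof.}
We may assume that $\Gamma'$ is convex. Choose $b$ with $b+\overline{\Gamma'}\subset\Omega$. Put $u_R:=e^{-H_R}\phi$ and $U_R:=u_R(\cdot/R)$. By \eqref{eq:6.1} and the Sobolev inequality, $u_R(b/R+\cdot)$ is bounded in $W^{J,\infty}(\Gamma'\cap B(0,1/2))$. By Lemma~\ref{Lemma:6.2} it converges in $C^{J-1}$ to $e^{-H_\infty}\phi$. This gives the expansion in $\Gamma'$, with $\deg T<J$ and
\begin{equation}
\label{eq:6.2}
\nabla^jT(0)=\lim_{R\to\infty}R^j\nabla^jU_R(b),\qquad j<J.
\end{equation}
For $j\le J$ we have $|\nabla^jU_R|\le CR^{-j}$ on a fixed ball in $b+\Gamma'$. Also $\|\nabla^\alpha U_R\|_{L^1(\Omega\cap B(0,R))}\le CR^{-J}$. Since $\Omega$ is connected, the Sobolev inequality extends the bound $|\nabla^jU_R|\le CR^{-j}$ to every compact subset of $\Omega$. So the limit \eqref{eq:6.2} is the same for all $b\in\Omega$, and $T$ does not depend on $\Gamma'$.

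The functions $[e^{-R^2H}\phi_0](R\,\cdot)$ also obey the bounds \eqref{eq:6.1}. Hence $|\nabla^je^{-tH}\phi_0|\le Ct^{-j/2}$ on a fixed ball for $j\le J$. Take $j=\lfloor2A\rfloor+1$ and divide by $a(t)$ along the sequence of Lemma~\ref{Lemma:6.1}. This gives $\nabla^jh=0$.
$\Box$\vspace{5pt}

Let $\Gamma_\infty$ be a component of $\Omega_\infty$ and $\omega:=\Gamma_\infty\cap{\bf S}^{N-1}$. Write the Friedrichs extension of $-\Delta_S+V_\infty$ in $\omega$ as $K(K+N-2)$. Since $h_\infty$ is a positive solution, we can take $K\ge D$.

\begin{lemma}
\label{Lemma:6.4}
The spectrum of $K$ in $[0,J)$ consists of integers $k$, and the corresponding eigenfunctions are restrictions of homogeneous polynomials of degree $k$. If this part of the spectrum is nonempty, then $\Omega_\infty=\Gamma_\infty$.
\end{lemma}
{\bf Proof.}
Let $\phi=g(r)\psi$, where $\psi\in C_c^\infty(\omega)$ and $g\in C_c^\infty((0,\infty))$ is nonnegative and nonzero. With $\nu=(N-2)/2$, separation of variables gives
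\begin{equation}
\label{eq:6.3}
[e^{-tH_\infty}\phi](r\,\cdot)=\frac1{2t}\int_0^\infty(r\rho)^{-\nu}e^{-\frac{r^2+\rho^2}{4t}}
I_{K+\nu}\left(\frac{r\rho}{2t}\right)g(\rho)\rho^{N-1}\,d\rho\ \psi.
\end{equation}
At $t=1$ this is $r^K\Phi(K,r^2)\psi$. Here $\Phi(\kappa,r^2)$ is positive, smooth in $r^2$, and bounded for $\kappa\ge0$ and $r\le1$.

Let $\mu$ be the spectral measure of $\psi$ for $K$. By Lemma~\ref{Lemma:6.3},
$$
M(r):=\int_{[0,J)\setminus\Z}r^\kappa\Phi(\kappa,r^2)\,d\mu(\kappa)
$$
is a polynomial in $r$ up to $O(r^J)$. Suppose that $k<J$ is the least integer with $\mu((k,k+1))>0$. Then $M(r)=o(r^k)$ and $r^{-k-1}M(r)\to\infty$, which is impossible. This proves the first claim.

Let $\psi_k$ be the component of $\psi$ in $\ker(K-k)$. In $\Gamma_\infty$, the term of degree $k<J$ in $T$ is $\Phi(k,0)r^k\psi_k$ plus a combination of the $r^k\psi_{k-2j}$ with $j\ge1$. By induction, $r^k\psi_k$ is a polynomial. The $\psi$ are dense, so the second claim follows. If some $\psi_k\ne0$, then $T\ne0$. But $e^{-H_\infty}\phi$ vanishes outside $\Gamma_\infty$, so Lemma~\ref{Lemma:6.3} excludes a second component.
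$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.2}.}
Here $h_\infty=0$ on $\partial\omega$. By (G2), for every smooth $g$ on the sphere, $gh_\infty$ lies in the form domain on $\omega$, and its form equals
$$
\int_\omega|\nabla_Sg|^2h_\infty^2+D(D+N-2)\int_\omega g^2h_\infty^2.
$$
So $D$ is a simple eigenvalue of $K$, with eigenfunction $h_\infty$. Since $D+1\le J$, Lemma~\ref{Lemma:6.4} shows that $\omega$ has full measure. As $h_\infty^2$ is even, each $x_ih_\infty$ is orthogonal to $h_\infty$. By Lemma~\ref{Lemma:6.4} there is no spectrum in $(D,D+1)$. Therefore
$$
\int_\omega|\nabla_Sx_i|^2h_\infty^2\ge(2D+N-1)\int_\omega x_i^2h_\infty^2.
$$
Summing over $i$ gives $N-1\ge2D+N-1$. Thus $h$ is constant and $V=0$.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}.}
Young's inequality shows that (c) implies (a). In Steps~1--4 we assume (a) and prove (b). In Step~5 we show that (b) implies (c).

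\step1
Now $J$ is arbitrarily large. By Lemma~\ref{Lemma:6.4}, $\Omega_\infty=\Gamma_\infty$, and $L^2(\omega)$ has an orthonormal basis of real homogeneous polynomials $Y$ with $(-\Delta+V_\infty)Y=0$. The span $\PP_\infty$ of the $|x|^{2j}Y$ is graded and invariant. Comparison with a small cap in $\omega$ shows that $K$ has at least $cd^{N-1}$ eigenvalues below $d$, for large $d$. So $\PP_\infty$ has positive density, and Theorem~\ref{Theorem:1.3} applies.

The first eigenfunction is positive, so $\Gamma_\infty$ lies in a component $\Gamma$ of the complement of the walls. By (G1), all $Y$ vanish on $\Gamma\cap\partial\Gamma_\infty$ outside a polar set. Their common zeros off the walls form a set of dimension at most $N-2$, which is polar. A closed polar set does not disconnect $\Gamma$, so $\Gamma\setminus\Gamma_\infty$ is polar.

For a factor of type~(ii), the corresponding factor of $\Gamma$ is, up to symmetry, either $\{\pi/3<n\vt<\pi/2\}$ or $\{0<n\vt<\pi/3\}$. In the second case Lemmas~\ref{Lemma:2.3} and \ref{Lemma:5.1} show that $y_6(n\vt)$ is orthogonal to every $Y$, contrary to completeness. Hence $(\Gamma,V_\infty)$ is a model. Since $\Gamma_\infty$ is dense in ${\mathcal C}$ and $\Gamma$ is convex, we have $\Omega\subset\Gamma$, and $\Gamma\setminus\Omega$ is polar. It remains to show that $V=V_\infty$.

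The cone $\Gamma$ is a chamber of the group $W$. Extend the multiplicities of its faces to a $W$-invariant function $\tilde m_a$ on all mirrors of $W$. The least degree in $\PP_\infty$ is that of the ground state, namely
\begin{equation}
\label{eq:6.4}
D_*=\sum_a\tilde m_a.
\end{equation}
Indeed, the ground state of (CM) is $\prod|a\cdot x|^{m_a}$, and that of ($\mbox{E}_n$) has degree $9n=3n\cdot1+3n\cdot2$.

\step2
Let $\PP$ be the space of real polynomials $u$ such that all $(-\Delta+V)^ju$, $j\ge0$, are polynomials vanishing on the faces of $\Gamma$. It is invariant. We claim that
\begin{equation}
\label{eq:6.5}
\dim\PP_{\le d}\ge\dim(\PP_\infty)_{\le d}\qquad\mbox{for all $d$}.
\end{equation}
For $f$ in the algebraic tensor product $C_c^\infty((1,2))\otimes C_c^\infty(\Gamma_\infty)$, put
$$
u_R^f:=\int_1^2e^{-tH_R}f(t)\,dt,\qquad\mbox{so that}\quad H_Ru_R^f=u_R^{\partial_tf}.
$$
A closed polar set has zero $(N-1)$-dimensional measure, so it is removable for Sobolev functions. Hence \eqref{eq:6.1} and Lemma~\ref{Lemma:6.2} show that $u_R^f\to u_\infty^f$ in $C^\infty(\overline{\Gamma\cap B(0,1)})$. By (G1), $u_R^f$ vanishes on those faces along which $V$ has no pole.

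By \eqref{eq:6.3}, the Taylor polynomials of $u_\infty^f$ at $0$ lie in $\PP_\infty$. If $f=\eta(t)g(r)\psi$ and $\deg Y=k$, the coefficient of $|x|^{2j}Y$ is a nonzero multiple of
$$
\langle\psi,Y\rangle\int\eta(t)c_k^{(j)}(t)\,dt,\qquad
c_k(t):=t^{-k-\frac N2}\int e^{-\frac{\rho^2}{4t}}g(\rho)\rho^{k+N-1}\,d\rho.
$$
These functionals are linearly independent: for nonzero $g\ge0$, the analytic functions $c_k^{(j)}$ decay at different rates as $t\to\infty$. So there is a space ${\mathcal E}$ of data $f$ which the $d$-jet of $u_\infty^f$ maps isomorphically onto $(\PP_\infty)_{\le d}$. Fix a norm on ${\mathcal E}$ and an inner product on $d$-jets.

Let $U_R^f:=u_R^f(\cdot/R)$. For large $R$ its $d$-jet has norm at least $cR^{-d}\|f\|$. Choose a basis of ${\mathcal E}$, depending on $R$, for which these jets are orthonormal. Its elements satisfy $\|f\|\le CR^d$. Hence, for each $j\ge0$,
$$
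|\nabla^{d+1}H^jU_R^f|\le C_jR^{-1}\qquad\mbox{in}\quad\Gamma\cap B(0,R).
$$
Along a subsequence, the $U_R^f$ therefore converge to orthonormal polynomials $u$ of degree at most $d$. The functions $H^jU_R^f$ converge to $(-\Delta+V)^ju$ as distributions in $\Omega$. By the last estimate the limit is a polynomial, and the convergence is uniform on bounded subsets of $\overline\Gamma$. So the limit vanishes on the faces where $V$ has no pole. It vanishes on the other faces because its product with $V$ is a polynomial. This proves \eqref{eq:6.5}.

\step3
Let $v\ne0$ be an element of $\PP$ of least degree. By \eqref{eq:6.5}, $\deg v\le D_*$. Since $-\Delta+V$ lowers degrees, $V=\Delta v/v$. Thus
\begin{equation}
\label{eq:6.6}
v\,(-\Delta+V)u=u\Delta v-v\Delta u,\qquad u\in\PP.
\end{equation}
Let $a^\perp=\{s=0\}$ contain a face of $\Gamma$, and use orthogonal coordinates $(s,y)$. The leading form of $v$ vanishes on $a^\perp$ and is annihilated by $-\Delta+V_\infty$. So it has order exactly $m_a$ there. We show that $v$ has the same order.

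For $\gamma<1$, give $s$ the weight $\gamma$ and each $y_i$ the weight $1$. Let $u_\gamma$ be the part of $u$ of highest weight. By \eqref{eq:6.6}, the span of the $u_\gamma$ with $u\in\PP$ is invariant under $-\partial_s^2+\partial_s^2v_\gamma/v_\gamma$. By \eqref{eq:6.5} it has positive density, so its degrees in $s$ are unbounded. Fix a generic $y$ and apply Lemma~\ref{Lemma:2.2}. Then $v_\gamma(\cdot,y)$ solves an Euler equation and vanishes at $0$. Hence $v_\gamma$ contains only one power of $s$.

This power is therefore independent of $\gamma\in(-\infty,1)$. It equals $m_a$ for $\gamma$ near $1$, and it equals the order of $v$ on $a^\perp$ for very negative $\gamma$. So $v$ has order $m_a$. By Lemma~\ref{Lemma:2.1}, $s^{m_a}$ divides every element of $\PP$.

\step4
Let $u_0$ denote the homogeneous part of $u$ of lowest degree, and let $\PP_0$ be the span of the $u_0$ with $u\in\PP$. By \eqref{eq:6.5} and \eqref{eq:6.6}, Theorem~\ref{Theorem:1.3} applies to $\PP_0$ with the potential $\Delta v_0/v_0$. By Step~3, each face $a^\perp$ of $\Gamma$ is a wall of $\PP_0$, with multiplicity at least $m_a$. So the resulting group contains $W$.

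Let $W'$ be an irreducible factor of that group, and let $D'$ be the sum of $\tilde m_a$ over the mirrors of $W$ which belong to $W'$. We claim that every monomial of $v_0$ has degree at least $D'$ in the variables of $W'$. For type~(i), each such mirror is conjugate in $W'$ to a face, so $(a\cdot x)^{\tilde m_a}$ divides $v_0$.

For type~(ii) the degree is at least $9n$, by Lemma~\ref{Lemma:5.1}. All multiplicities involved are at most $3$. So $D'\le9n$ if $W$ has at most $3n$ mirrors in $W'$. Otherwise $W$ contains $W'$. Then two faces of $\Gamma$ are walls at the angle $\pi/6n$, so their multiplicities are at most $1$ and $2$. Again $D'\le9n$, and the claim follows.

By \eqref{eq:6.4}, $\deg v_0\ge D_*\ge\deg v$. So $v$ is homogeneous and $V=V_\infty$. This proves (b).

\step5
Assume (b). Condition ($\mbox{L}_A$) holds for some $A$ by the first paragraph of Subsection~7.1. Polar sets do not affect $G$, and the kernel of a product is the product of the kernels. By scaling, it suffices to bound $\nabla_x^\alpha G(x,y,1)$ for (CM) and for ($\mbox{E}_n$).

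For (CM), let $h:=\prod(a\cdot x)^{m_a}$, with the normals chosen positive on $\Gamma$. Let $k(x,y)$ be the Dunkl heat kernel at time $1$ for the multiplicities $m_a$. On $W$-invariant functions the Dunkl Laplacian is $\Delta+2h^{-1}\nabla h\cdot\nabla$. Together with (G2), this gives
$$
G(x,y,1)=h(x)h(y)\sum_{w\in W}k(x,wy).
$$
Put $M(x):=\int_{B(x,1)}h^2\,dx'$. Anker, Dziuba\'nski and Hejna \cite[Section~4]{ADH} proved that, for every $j$,
$$
|\nabla_x^jk(x,y)|\le\frac{C_j}{\max\{M(x),M(y)\}}\exp\left(-c_j\min_{w\in W}|x-wy|^2\right).
$$
For $x,y\in\Gamma$ the minimum is $|x-y|^2$. Also $|\nabla^jh|\le CM^{1/2}$, by the equivalence of norms on polynomials of bounded degree. The bound in (c) follows.

For ($\mbox{E}_n$) we have $V\ge0$, so $G$ is dominated by the Gauss kernel. For $|x|\ge1$ the derivative bounds follow from local parabolic estimates in cylinders of fixed size. These are standard in the interior and at the side $n\vt=\pi/3$. Near the other side, $V-2s^{-2}$ is smooth and even in the distance $s$, with bounded derivatives. Regard $s^{-2}G$ as a function on $\R^5\times\R$ which is radial in $\R^5$. It is a weak solution of a heat equation with a smooth potential, and its local $L^2$ norms are constant multiples of those of $G$. So interior estimates apply.

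For $|x|\le1$, write $y=\rho(\cos\vt',\sin\vt')$ and use
$$
G(x,y,1)=\frac12e^{-\frac{r^2+\rho^2}4}\sum_{k=9,15,\dots}I_{nk}\left(\frac{r\rho}2\right)\varphi_k(\vt)\varphi_k(\vt'),
$$
where $\varphi_k$ is $y_k(n\vt)$ normalized in $L^2$ of the arc. By Lemma~\ref{Lemma:2.3}, $r^{nk}\varphi_k$ is a homogeneous polynomial. By the Remez inequality it is bounded by $(C|x|)^{nk}$ on $\C^2$. So $G(\cdot,y,1)$ extends holomorphically to $\{x\in\C^2:|x|\le2\}$, where it is bounded by $Ce^{C\rho-\rho^2/4}$. Cauchy's estimates complete the proof.
$\Box$

\section{Applications}
\subsection{Inverse square potentials and Riesz transforms}
Suppose that $V\le C|x|^{-2}$ in a translated circular cone whose closure lies in $\Omega\setminus\{0\}$. There $G$ dominates the Dirichlet kernel $\tilde G$ of $-\Delta+C|x|^{-2}$. For $x$ on the axis with $|x|=\sqrt t$ large, $\tilde G(x,x,t/2)\ge ct^{-N/2}$. A chain of $O(\log t)$ scale invariant Harnack inequalities moves $x$ to a fixed point $x_0$. Hence ($\mbox{L}_A$) holds for some $A$.

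If $\|\nabla^\alpha u\|_{L^2}\le C\|H^{\alpha/2}u\|_{L^2}$ on the domain of $H^{\alpha/2}$, then ($\mbox{D}_\alpha$) holds by the spectral theorem. So Theorem~\ref{Theorem:1.1} gives the following.

\begin{theorem}
\label{Theorem:7.1}
Assume condition~{\rm (V)}, and let $V\le C|x|^{-2}$ in a translated cone as above. Suppose that $(\Omega,V)$ is not a model up to a polar set. Then, for all large $\alpha$, estimate {\rm ($\mbox{D}_\alpha$)} fails for every choice of the exponents, and $\nabla^\alpha H^{-\alpha/2}$ is unbounded in $L^2(\Omega)$.
\end{theorem}
This contains \cite[Theorem~1.3]{IT02}. It also applies to every nonzero anisotropic or multipolar inverse square potential in $\R^N$ with $H\ge0$. The same is true of many-particle potentials $\sum_{i<j}c_{ij}|x_i-x_j|^{-2}$ with $x_i\in\R^d$ and $d\ge2$, since the collision set is polar.

\subsection{Common nodal sets of spherical harmonics}
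Bourgain and Rudnick~\cite{BR} studied hypersurfaces which lie in the nodal sets of infinitely many eigenfunctions on the torus. Toth and Zelditch~\cite{TZ} showed that a sequence of eigenfunctions vanishing on a hypersurface has density zero, provided that the hypersurface is microlocally asymmetric and almost every geodesic meets it. They asked for a description of the exceptional hypersurfaces for sequences of positive density. For exact vanishing on the round sphere we obtain a complete answer, with neither hypothesis.

\begin{theorem}
\label{Theorem:7.2}
Let $N\ge3$, and let $M\subset{\bf S}^{N-1}$ be a connected smooth hypersurface, not necessarily closed. Let $n_k$ be the dimension of the space of spherical harmonics of degree $k$ which vanish on $M$. Then $\sum_{k\le d}n_k=o(d^{N-1})$ if and only if $M$ does not lie in a great sphere.
\end{theorem}
{\bf Proof.}
If $M$ lies in a great sphere, then the harmonics which are odd under its reflection have density $1/2$. Conversely, suppose that the sum is not $o(d^{N-1})$. The polynomials $|x|^{2j}Y$, where $Y$ is a homogeneous harmonic polynomial vanishing on $M$, span a graded $\Delta$-invariant space of positive density. By Theorem~\ref{Theorem:3.1}, its common zero set consists of finitely many hyperplanes and a set of codimension at least two. Being smooth and connected, $M$ lies in one of the hyperplanes.
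$\Box$

\end{document}
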